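\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Alt}{\mathbf{A}}
\newcommand{\Sym}{\mathbf{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{remk}{Remark}

\begin{document}

\title{Short proofs of two variations on the Thompson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tong-Viet characterized finite solvable groups and finite nilpotent groups in terms of pairs of elements of coprime prime power order that generate a solvable subgroup. We give simpler proofs of both criteria. For solvability, one count of fixed points handles all the minimal simple groups. For nilpotency, a regular unipotent element handles all types of Lie type groups at once. Neither proof uses primitive prime divisors, lists of maximal subgroups or computer calculations.
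\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Thompson \cite{Thompson} showed that every nonsolvable finite group has a nonsolvable subgroup with two generators, and Flavell \cite{Flavell} later found a direct argument. The first main theorem of Tong-Viet \cite{TV} sharpens this result. All groups below are finite unless they are called algebraic. We call $(x,y)$ a \emph{coprime pair} if $x$ is a $p$-element and $y$ is a $q$-element for distinct primes $p$ and $q$.

\begin{theorem}[Tong-Viet]\label{th:solvable}
A group $G$ is solvable if and only if $\la x,y^g\ra$ is solvable whenever $g\in G$ and $(x,y)$ is a coprime pair in $G$ generating a solvable subgroup.
\end{theorem}

The proof in \cite{TV} runs through Thompson's list of minimal simple groups. In each group it finds an element lying in a unique maximal subgroup. This takes primitive prime divisors, the lists of maximal subgroups of $\PSL_2(s)$ and $\Sz(s)$, a separate check of $\PSL_2(8)$, and a computer calculation in $\PSL_3(3)$.

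We also start from Thompson's list, but we need no information on maximal subgroups. Each group on the list is $2$-transitive. We take a unipotent element $a$ and a semisimple element $b$ in a Borel subgroup, and observe that $ab^g$ has, on average, exactly one fixed point. Since $ab$ has at least two, some $ab^g$ has none. This forces $\la a,b^g\ra$ to be perfect. The earlier work closest to this argument is the following.

\smallskip
(i) Thompson \cite[Corollary 3]{Thompson} characterized nonsolvable groups by the existence of three nontrivial elements of pairwise coprime orders with product $1$. We detect nonsolvability by means of such a triple.

\smallskip
(ii) Kaplan and Levy \cite{KL} and Guralnick and Tiep \cite{GT} refined this criterion. In particular, \cite[Lemma 3.3]{GT} obtains such triples in the minimal simple groups from their character tables, and for $\Sz(s)$ and $\PSL_3(3)$ the primes we use occur there. Here two members of the triple must have conjugates generating a solvable subgroup, and an elementary count replaces the character tables.

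\smallskip
(iii) Finding a fixed-point-free element by averaging is the standard proof of Jordan's theorem on transitive groups. See \cite[Lemma 2.1]{BCGR} for a version in which one averages over a coset.

\smallskip
The second main theorem of \cite{TV} extends a result of Dolfi, Guralnick, Herzog and Praeger \cite[Corollary E]{DGHP}.

\begin{theorem}[Tong-Viet]\label{th:nilpotent}
A group $G$ is nilpotent if and only if, for each coprime pair $(x,y)$ in $G$ generating a solvable subgroup, some $G$-conjugate of $y$ centralizes $x$.
\end{theorem}

In \cite{TV} this rests on a long family-by-family search for real elements with centralizers of odd order, and on \cite[Corollary E]{DGHP}. Our proof uses neither. The two criteria come from the following statements about simple groups. Recall that a \emph{minimal simple group} is a nonabelian simple group whose proper subgroups are all solvable.

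\begin{theorem}\label{th:minimal}
Every minimal simple group $S$ contains a coprime pair $(a,b)$ such that $\la a,b\ra$ is solvable and $\la a,b^g\ra=S$ for some $g\in S$.
\end{theorem}

\begin{theorem}\label{th:simple}
Every nonabelian simple group $S$ contains a coprime pair $(a,b)$ such that $\la a,b\ra$ is solvable and no $\Aut(S)$-conjugate of $b$ centralizes $a$.
\end{theorem}

Theorem \ref{th:minimal} is implicit in \cite[Section 3]{TV}, and Theorem \ref{th:simple} is a weak form of \cite[Theorem 4]{TV}; it is their proofs that we simplify. The gain in Theorem \ref{th:simple} comes from not asking that $b$ normalize $\la a\ra$, or that either prime be $2$. A regular unipotent element can then be used in every Lie type and every characteristic. Such elements already appear in \cite{TV} for certain classical groups in odd characteristic, where they are required to be real.

\begin{remk}
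Our proofs are not free of classification theorems. As in \cite{TV}, Theorem \ref{th:solvable} uses Thompson's list, and Theorem \ref{th:nilpotent} uses the classification of finite simple groups. No result of \cite{TV} or of the papers in (ii) is assumed. We do not reprove the theorems of \cite{TV} on real elements, Sylow $2$-subgroups and the solvable radical.
\end{remk}

Section \ref{sec2} contains the proofs of Theorems \ref{th:minimal} and \ref{th:simple}, and Section \ref{sec3} deduces the two criteria. For Theorem \ref{th:solvable} alone, only Section \ref{sec:min} and the first proof in Section \ref{sec3} are needed.

\section{Coprime pairs in simple groups}\label{sec2}

\subsection{Minimal simple groups}\label{sec:min}

Groups act on the right, and a \emph{derangement} is an element without fixed points.

\begin{lem}\label{lem:count}
Let $S$ act $2$-transitively on $\Omega$, and let $a,b\in S$. If $a$ fixes exactly one point and $ab$ fixes at least two, then $ab^g$ is a derangement for some $g\in S$.
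\end{lem}

\begin{proof}
Let $n=|\Omega|$, let $b$ have $f$ fixed points, and choose $g\in S$ uniformly at random. A point $\alpha$ is fixed by $ab^g$ precisely when $b$ maps $\alpha^{ag^{-1}}$ to $\alpha^{g^{-1}}$. For the fixed point of $a$, this has probability $f/n$. For each of the other $n-1$ points, $(\alpha^{ag^{-1}},\alpha^{g^{-1}})$ is uniformly distributed over the $n(n-1)$ ordered pairs of distinct points, and $n-f$ of these pairs have the form $(\beta,\beta^b)$. So the expected number of fixed points of $ab^g$ is
\[
\frac{f}{n}+(n-1)\cdot\frac{n-f}{n(n-1)}=1 .
\]
The number exceeds $1$ when $g=1$, so it is $0$ for some $g$.
\end{proof}

The average just computed is a special case of the familiar identity $|S|^{-1}\sum_g\chi(ab^g)=\chi(a)\chi(b)/\chi(1)$ for an irreducible character $\chi$.

By \cite[Corollary 1]{Thompson}, every minimal simple group is isomorphic to $\PSL_2(s)$ with $s\ge4$, to $\PSL_3(3)$, or to $\Sz(s)$ with $s\ge 8$ an odd power of $2$. We do not need the further restrictions on $s$.

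\begin{lem}\label{lem:list}
Each of these groups $S$ has a $2$-transitive action, and elements $a,b$ of distinct prime orders $p,q$ in a common solvable subgroup $B$, such that
\begin{itemize}
\item[\rm(a)] $a$ fixes exactly one point and $ab$ fixes at least two;
\item[\rm(b)] every derangement has order prime to $pq$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $S=\PSL_n(s)$, in characteristic $p$, act on the $1$-dimensional subspaces of $\FF_s^n$. Let $B$ and $T$ be the images of the upper triangular and the diagonal subgroups of $\SL_n(s)$. Put $d=\gcd(2,s-1)$. Then $|T|=(s-1)/d>1$ if $n=2$, and $|T|=4$ if $n=3$. Let $a\in B$ be the image of a unipotent Jordan block of size $n$, and let $b\in T$ have prime order $q$. Then $a$ has order $p\ne q$ and fixes exactly one point. The product $ab$ is represented by a triangular matrix with two distinct diagonal entries, so it fixes at least two points.

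A derangement $z$ is represented by a matrix $Z\in\SL_n(s)$ with no eigenvalue in $\FF_s$. As $n\le3$, its characteristic polynomial is irreducible. Thus $\FF_s[Z]$ is a field of order $s^n$, in which $Z$ has norm $\det Z=1$. If $n=3$ this gives $Z^{13}=1$. If $n=2$ it gives $Z^{s+1}=1$, and so $Z^{(s+1)/d}=\pm1$. In both cases the order of $z$ is prime to $p|T|$.

\smallskip
(2) Let $S=\Sz(s)$. By \cite{Suzuki} (see also \cite[Chapter XI, \S3]{HB}), $S$ acts $2$-transitively on $s^2+1$ points, and only the identity fixes three points. The stabilizer $B$ of a point $\alpha$ has a normal subgroup $U$ of order $s^2$ with $B/U$ cyclic of order $s-1$. Let $a\in U$ have order $p=2$, and let $b\in B$ have prime order $q$ dividing $s-1$.

The degree is odd and congruent to $2$ modulo $q$. Hence an element of order $2$ fixes exactly one point, and an element of order $q$ fixes exactly two. Any $z\in S$ permutes the fixed points of each of its powers. So $z$ fixes a point if its order is even, and it fixes two points if its order is an odd multiple of $q$. This proves (b). Finally, $ab$ has order $q$ modulo $U$, so some power of $ab$ has order $q$. That power fixes exactly two points, one of which is $\alpha$. Since $ab$ fixes $\alpha$, it fixes the other one too.
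\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:minimal}}]
Take $a,b$ from Lemma \ref{lem:list}, so that $\la a,b\ra$ is solvable. By Lemma \ref{lem:count}, some product $ab^g$ is a derangement, and so has order prime to $pq$. Let $L=\la a,b^g\ra$. The abelian group $L/L'$ has exponent dividing $pq$, so $ab^g\in L'$. The images of $a$ and $b^g$ in $L/L'$ are therefore mutually inverse. Having coprime orders, they are both trivial. Thus $L=L'\neq1$. So $L$ is nonsolvable, and $L=S$.
\end{proof}

\subsection{Arbitrary simple groups}

By the classification, a nonabelian simple group is an alternating group, a sporadic group, the Tits group, or a group $O^{p'}(\mathbf G^F)$. In the last case $\mathbf G$ is a simple algebraic group of adjoint type in characteristic $p$, and $F$ is a Steinberg endomorphism. The groups $\mathrm{Sp}_4(2)'\cong\Alt_6$, $\mathrm G_2(2)'\cong\PSU_3(3)$ and ${}^2\mathrm G_2(3)'\cong\PSL_2(8)$ are included in this description.

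We begin with the alternating groups. The choice of a long cycle of prime length follows \cite[Lemma 2.2]{TV}.

\begin{lem}\label{lem:alt}
Theorem \ref{th:simple} holds for $\Alt_n$ with $n\ge5$.
\end{lem}

\begin{proof}
Let $m=\lceil n/2\rceil\ge3$. By Bertrand's postulate there is a prime $p$ with $m<p<2m$. Then $5\le p\le n$ and $n-p<p-1$. Identify $p$ of the $n$ points with $\FF_p$, and choose a square $\lambda\in\FF_p^\times$ of prime order $q$. Let $a\colon t\mapsto t+1$ and $b\colon t\mapsto\lambda t$, both fixing the remaining points. These permutations are squares, hence even, and $\la a,b\ra$ is metacyclic.

The centralizer of $a$ in $\Sym_n$ is $\la a\ra\times\Sym_{n-p}$. Its $q$-elements move at most $n-p$ points, whereas $b$ moves $p-1$ points. This settles the case $n\neq6$, where automorphisms preserve cycle types. If $n=6$, then $p=5$ and the centralizer has no element of order $q$.
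\end{proof}

For the other groups we verify the following condition.
\begin{itemize}
\item[$(\dagger)$] For some prime $p$, there are a $p$-element $a\in S$ and a solvable subgroup $K\le S$ containing $a$ such that $C_S(a)$ is a $p$-group and $K$ is not.
\end{itemize}
This suffices for Theorem \ref{th:simple}, since any $b\in K$ of prime order different from $p$ then has the required properties.

\begin{lem}\label{lem:spor}
The sporadic groups and the Tits group satisfy $(\dagger)$.
\end{lem}

\begin{proof}
Let $p$ be the largest prime divisor of $|S|$, and let $a$ have order $p$. The centralizer orders in the Atlas \cite{Atlas} show that $C_S(a)=\la a\ra$ in all $27$ groups. In particular, $\la a\ra$ is a Sylow $p$-subgroup. Let $K=N_S(\la a\ra)$. Then $K/\la a\ra$ is cyclic of order dividing $p-1$, and it is nontrivial by Burnside's normal complement theorem.
\end{proof}

\begin{lem}\label{lem:lie}
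Every simple group $S=O^{p'}(\mathbf G^F)$ satisfies $(\dagger)$.
\end{lem}

\begin{proof}
The group $\mathbf G^F$ contains a regular unipotent element $a$ of $\mathbf G$, and every semisimple element of $C_{\mathbf G}(a)$ lies in $Z(\mathbf G)=1$; see \cite[Propositions 5.1.5 and 5.1.7]{Carter}. As $a$ is a $p$-element, it lies in $S$. As $p'$-elements are semisimple, $C_S(a)$ is a $p$-group.

Let $U$ be a Sylow $p$-subgroup of $S$ containing $a$. We use the split $BN$-pair of $S$ (see \cite[Sections 2.3 and 2.6]{GLS}), in which $B=U\rtimes T$ with $T$ an abelian $p'$-group. If $T\ne1$, take $K=B$.

If $T=1$, take a minimal parabolic subgroup $K=U\cup UwU$, where $w$ represents a simple reflection. It is not a $p$-group, since it properly contains $U$. It acts $2$-transitively on the cosets of $U$ in $K$, and the stabilizer of the two cosets $U$ and $Uw$ is $U\cap U^w$, the unipotent radical $O_p(K)$. Thus $K/O_p(K)$ is sharply $2$-transitive, and so it has an elementary abelian regular normal subgroup. Its point stabilizer is a $p$-group, so $K$ is solvable.
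\end{proof}

Lemmas \ref{lem:alt}--\ref{lem:lie} together prove Theorem \ref{th:simple}.

\section{The solvability and nilpotency criteria}\label{sec3}

The reductions in this section are standard; compare \cite[Section 3]{TV} and \cite[Section 5]{DGHP}. We use the following observation in both proofs. If $N$ is a solvable normal subgroup of $H$, then a coprime pair generating a solvable subgroup of $H/N$ lifts to a coprime pair generating a solvable subgroup of $H$. Indeed, every $p$-element of $H/N$ is the image of a $p$-element of $H$, and solvability is closed under extensions.

\begin{proof}[\textbf{Proof of Theorem \ref{th:solvable}}]
A solvable group plainly satisfies the condition. Suppose that $G$ is nonsolvable. Let $H$ be a minimal nonsolvable subgroup of $G$, and let $N$ be a maximal normal subgroup of $H$. Then $N$ is solvable and $S=H/N$ is a minimal simple group. Take $a,b,g\in S$ from Theorem \ref{th:minimal}. Lift $(a,b)$ to a coprime pair $(x,y)$ with $\la x,y\ra$ solvable, and lift $g$ to $h\in H$. Then $\la x,y^h\ra$ maps onto $S$, so it is nonsolvable and the condition fails.
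\end{proof}

\begin{rem}
The proof shows that in Theorem \ref{th:solvable} it is enough to test the pairs in which $y$ normalizes a $p$-subgroup containing $x$. In Lemma \ref{lem:list} we have $a\in O_p(B)$ and $b\in B$. Let $P$ be a Sylow $p$-subgroup of the preimage of $O_p(B)$ in $H$. Then $P$ maps onto $O_p(B)$, and the image of $N_H(P)$ contains $B$ by the Frattini argument. So we may choose $x\in P$ and $y\in N_H(P)$.
\end{rem}

\begin{proof}[\textbf{Proof of Theorem \ref{th:nilpotent}}]
In a nilpotent group, elements of coprime orders commute. For the converse, let $G\ne1$ satisfy the condition, and argue by induction on $|G|$. Let $V$ be a minimal normal subgroup of $G$.

\smallskip
(1) \emph{$V$ is abelian.} Otherwise $V=S\times\dots\times S$ with $S$ nonabelian simple. Take $(a,b)$ from Theorem \ref{th:simple}, and put $x=(a,\dots,a)$ and $y=(b,1,\dots,1)$. This coprime pair generates a solvable group. As $G$ permutes the factors of $V$, each $G$-conjugate of $y$ has an $\Aut(S)$-conjugate of $b$ in some coordinate. So none of them centralizes $x$, a contradiction.

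\smallskip
(2) \emph{$V$ is central.} By (1), $V$ is a $p$-group for some prime $p$. By the observation above, $G/V$ inherits the condition, so it is nilpotent by induction. Hence so is $G/C_G(V)$. If this last group is nontrivial, choose a prime $q$ and a $q$-element $y\in G$ whose image in it is central and nontrivial. Then $C_V(y)$ is normal in $G$ and proper in $V$, so $C_V(y)=1$. It follows that $q\neq p$, and that $C_V(y^g)=1$ for every $g\in G$. For $1\ne x\in V$, the coprime pair $(x,y)$ lies in the solvable group $V\la y\ra$ and violates the condition.

\smallskip
Thus $V\le Z(G)$ and $G/V$ is nilpotent, so $G$ is nilpotent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGR} R. A. Bailey, P. J. Cameron, M. Giudici and G. F. Royle, \emph{Groups generated by derangements}, arXiv:2004.01950.

\bibitem{Carter} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, New York, 1985.

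\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DGHP} S. Dolfi, R. M. Guralnick, M. Herzog and C. E. Praeger, \emph{A new solvability criterion for finite groups}, J. London Math. Soc. (2) \textbf{85} (2012), 269--281; arXiv:1105.0475.

\bibitem{Flavell} P. Flavell, \emph{Finite groups in which every two elements generate a soluble subgroup}, Invent. Math. \textbf{121} (1995), 279--285.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{GT} R. M. Guralnick and P. H. Tiep, \emph{Lifting in Frattini covers and a characterization of finite solvable groups}, J. Reine Angew. Math. \textbf{708} (2015), 49--72; arXiv:1112.4559.

\bibitem{HB} B. Huppert and N. Blackburn, \emph{Finite groups III}, Springer, Berlin, 1982.

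\bibitem{KL} G. Kaplan and D. Levy, \emph{Solvability of finite groups via conditions on products of $2$-elements and odd $p$-elements}, Bull. Aust. Math. Soc. \textbf{82} (2010), 265--273.

\bibitem{Suzuki} M. Suzuki, \emph{On a class of doubly transitive groups}, Ann. of Math. (2) \textbf{75} (1962), 105--145.

\bibitem{Thompson} J. G. Thompson, \emph{Nonsolvable finite groups all of whose local subgroups are solvable}, Bull. Amer. Math. Soc. \textbf{74} (1968), 383--437.

\bibitem{TV} H. P. Tong-Viet, \emph{Variations on the Thompson theorem}, arXiv:2402.17883.

\end{thebibliography}

\end{document}
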